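\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Os}{O^{*}}

\title{Extremal Bounds for Higher Strong-Connectivity Preservers under Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sparse subgraphs of an $n$-vertex directed graph that retain its connectivity after edge failures. The known near-linear bounds for this task are exponential in the size of the cuts involved. We show that the exponential cost can be confined to the amount by which these cuts exceed the connectivity.
\begin{itemize}
\item For every fixed $k$ and every $\lambda$, a subgraph with $\lambda^2 n\log^{O(1)}n$ edges preserves the $\lambda$-edge-connected components after any $k$ edge failures. The case $\lambda=1$ is the strong-connectivity preserver of Chakraborty and Choudhary. The previous bound was exponential in $\lambda$, even for one failure.
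\item The size remains $n^{1+o(1)}$ as long as $\lambda 2^k=n^{o(1)}$. For $\lambda\le n/4$, this is the whole range in which such a size is possible.
\item In an $\ell$-edge-connected digraph, $O(f\,4^{f-\ell}\,n\log n)$ edges preserve the strongly connected components after any $f\ge\ell$ edge failures. The previous bound was $O(f\,4^{f}\,n\log n)$, and an exponential dependence on $f-\ell$ is necessary.
\end{itemize}
\end{abstract}

\section{Introduction}

A fault-tolerant preserver is a subgraph that behaves like the whole graph after any small set of edges has failed. Chakraborty and Choudhary~\cite{CC20} studied such subgraphs for the strongly connected components (SCCs) of a digraph. They also studied certificates for higher connectivity, without failures. This paper treats the two requirements together.

Two vertices are \emph{$\lambda$-edge-connected} if each has $\lambda$ edge-disjoint paths to the other. This is an equivalence relation, and its classes are the \emph{$\lambda$-edge-connected components}.

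\begin{definition}[Fault-tolerant connectivity preserver]
A spanning subgraph $H$ of a digraph $G=(V,E)$ is a \emph{$(k,\lambda)$-preserver} if, for every $F\subseteq E$ with $|F|\le k$, the graphs $G-F$ and $H-F$ have the same $\lambda$-edge-connected components. A $(k,1)$-preserver is called a \emph{$k$-FT-SCC preserver}.
\end{definition}

The theorem of~\cite{CC20} gives $k$-FT-SCC preservers with $\widetilde O(k2^kn^{2-1/k})$ edges. Hoppenworth, Saranurak and Wang~\cite{HSW25} improved this to $O(k4^kn\log n)$. Lee and Fan~\cite{LF26} showed that the order $n\log n$ is necessary for every fixed $k\ge2$.

By Menger's theorem, a $(k+\lambda-1)$-FT-SCC preserver is a $(k,\lambda)$-preserver. The resulting bound, $O((k+\lambda)4^{k+\lambda}n\log n)$, is the best we know of for $k\ge1$ and general $\lambda$. It says nothing once $\lambda\ge\frac12\log n$. The reduction itself must lose a factor exponential in $\lambda$, because $k$-FT-SCC preservers can require $\Omega(2^kn)$ edges~\cite{BCR18,CC20}. Our main result shows that the true cost of $\lambda$ is polynomial. Input graphs are simple throughout.

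\begin{theorem}\label{thm:main}
For all $k,\lambda\ge1$, every $n$-vertex digraph has a $(k,\lambda)$-preserver with at most
\[
\lambda^2\, n\cdot\Big(2+\frac{\log n}{k}\Big)^{O(k)}\log^{O(1)}n
\]
edges, where the constants are absolute. Every inclusion-minimal $(k,\lambda)$-preserver satisfies this bound. For fixed $k$, one can be computed deterministically in polynomial time.
\end{theorem}

A union of $\lambda$ such subgraphs preserves the $i$-edge-connected components for all $i\le\lambda$, with $\lambda^3$ in place of $\lambda^2$. Both bounds are $n^{1+o(1)}$ when $k=o(\log n)$ and $\lambda=n^{o(1)}$. For $\lambda\le n/4$ this range cannot be extended, since $\Omega(\min\{\lambda2^k,n\}\cdot n)$ edges can be necessary (Appendix~\ref{app:lower}).

One step of the proof also sharpens the bound for SCC preservers themselves. A digraph is \emph{$\ell$-edge-connected} if all pairs of its vertices are.

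\begin{theorem}\label{thm:excess}
For all $f\ge\ell\ge1$, every $\ell$-edge-connected digraph on $n$ vertices has an $f$-FT-SCC preserver with $O(f\,4^{f-\ell}\,n\log n)$ edges.
\end{theorem}

For $\ell=1$ this is the bound of~\cite{HSW25}. For larger $\ell$ it is exponentially smaller, and it can be subquadratic even when $f$ is polynomial in $n$. Appendix~\ref{app:lower} gives a lower bound of $\Omega(2^{f-\ell}n)$.

Theorem~\ref{thm:main} does not match its lower bound. For fixed $k$, a factor $\lambda\log^{O(1)}n$ remains. For $\lambda=1$ the bound of~\cite{HSW25} is sharper than Theorem~\ref{thm:main}. Both of our theorems concern edge failures only.

\subsection{Related Work}

In undirected graphs, the certificates of Nagamochi and Ibaraki~\cite{NI92} give $(k,\lambda)$-preservers with $O((k+\lambda)n)$ edges. In digraphs, Baswana, Choudhary and Roditty~\cite{BCR18} preserve reachability from one source under $k$ failures with $2^kn$ edges. Bansal, Choudhary, Dhanoa and Wardhan~\cite{BCDW24} preserve flow values up to $\lambda$ from one source with $\lambda2^kn$ edges. Both bounds are tight up to a constant factor. Theorem~\ref{thm:main} is an all-pairs counterpart of the second, for symmetric connectivity.

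Without failures, $O(n\sqrt{\lambda n})$ edges preserve the $i$-edge-connected components for all $i\le\lambda$~\cite{HSW25}. An $\ell$-edge-connected digraph has an $\ell$-edge-connected spanning subgraph with $O(\ell n)$ edges~\cite{Dal77}, which covers the range $f<\ell$ omitted from Theorem~\ref{thm:excess}. For data structures that answer strong-connectivity queries under failures, see~\cite{GIP20,ASW26}.

\subsection{Technical Overview}

We count the edges of a minimal preserver. Each edge $(x,y)$ enters a set $S$ with few entering edges, and we charge it to $x$ or to $y$. As in~\cite{HSW25}, we use a balanced separator $T$ that has few edges on one side of every small cut. It suffices to count the edges crossing the resulting partition and to recurse.

\subparagraph{SCC preservers.}
Suppose that all but $k$ edges entering $S$ can be supplied by disjoint paths from a fixed source. Then only $k$ appears in the exponent of the charge. We show that $T$, together with one well-connected pair of vertices, provides such a source for $y$ or such a sink for $x$. This proves Theorem~\ref{thm:excess}.

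\subparagraph{Higher connectivity.}
Here $S$ separates a well-connected pair $u,w$ that varies with the edge, and no common source exists. We use two further steps. The first is a localization lemma. It assigns one set with a small cut to each vertex, so that many edges have both ends assigned the same superset of $S$. The obstacle is that $x$ may lie in far more candidate sets than $u$ does. In that case the paths from $u$ to $x$ pass through edges at which this number increases, and a typical $S$ contains few such edges. The second step deals with pairs $u,w$ that the partition separates. We join each pair by virtual edges and double their weight whenever this happens. If a cut $S$ gains much weight, then it separates a well-connected pair that both $x$ and $y$ can identify, and the argument for SCC preservers applies.

\section{Preliminaries and Tools}\label{sec:tools}

Logarithms are to base $2$, and $n\ge4$. We fix $k,\lambda\ge1$ and put $c=\lambda+k$. Auxiliary graphs may have parallel edges. We use the following notation.
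\begin{itemize}
\item $\delta(X)$: the set of edges entering the vertex set $X$.
\item $d(X)=|\delta(X)|$ and $d_F(X)=|\delta(X)\setminus F|$. Both functions are submodular.
\item $G^R$: the graph $G$ with all edges reversed.
\item $\Os(\cdot)$: a bound up to a factor $(2+(\log n)/k)^{O(k)}\log^{O(1)}n$. In particular, $2^kc=\Os(\lambda)$.
\end{itemize}
A path is \emph{inside} $X$ if all its vertices lie in $X$, and \emph{outside} $X$ if none does. To \emph{trim} $X$ to $Y\subseteq X$ is to keep only the vertices that reach $Y$ inside $X$. The trimmed set $X'$ satisfies $\delta(X')\subseteq\delta(X)$.

A family $\cA$ of vertex sets is \emph{$D$-closed} if it is closed under subsets, and contains $X\cup Y$ whenever $X,Y\in\cA$ and $d(X\cup Y)\le D$. For example, the sets avoiding a given vertex set form a $D$-closed family for every $D$. A set $M$ is \emph{attached} to $N$ if every vertex of $M$ reaches $M\cap N$ inside $M$, and
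\[
d(Y)\ge d(M)-k\qquad\text{whenever } M\cap N\subseteq Y\subseteq M .
\]

For $h=1$, the next lemma is a form of the iterated minimum cuts of~\cite{BCR18} and the cut containers of~\cite{HSW25}. Larger $h$ trades success probability for slower growth.

\begin{lemma}\label{lem:grow}
Let $h\ge1$ be an integer, let $N$ be a vertex set, and put $D=(1+1/h)^k(d(N)+h)-h$. Let $\cA$ be a $D$-closed family containing $N$. There is a random set $N'\in\cA$ with $N\subseteq N'$ and $d(N')\le D$, all of whose vertices reach $N$ inside $N'$, such that
\[
\Pr[M\subseteq N']\ge h^{-k}\qquad\text{for every $M\in\cA$ attached to $N$.}
\]
\end{lemma}

\begin{proof}
We place tokens on vertices in steps $1,\dots,k$. Let $\beta_j(X)$ be the number of tokens in $X$ after step $j$, with $\beta_0=0$. The function $g_j=d-\beta_j$ is submodular and integer-valued. Put $N_{-1}=N$. For $j\ge0$, let $N_j$ be an inclusion-maximal minimizer of $g_j$ among the supersets of $N_{j-1}$ in $\cA$. In step $j\ge1$, split $\delta(N_{j-1})$ into $h$ groups of at most $d(N_{j-1})/h+1$ edges. Choose a group uniformly, and put a token on the tail of each of its edges.

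The values $g_j(N_j)$ do not increase with $j$, so $g_j(N_j)\le d(N)$. Thus $d(N_j)\le d(N)+\beta_j(V)$. It follows that $d(N)+\beta_j(V)+h$ grows by a factor of at most $1+1/h$ per step, and hence $d(N)+\beta_j(V)\le D$. Let $N'$ be $N_k$ trimmed to $N$. An attached set that lies in $N_k$ also lies in $N'$.

Fix an attached $M\in\cA$ and let $\varepsilon_j=g_j(M)-g_j(M\cap N_j)$. Then $\varepsilon_0\le k$. If $\varepsilon_j\le0$, submodularity gives $g_j(M\cup N_j)\le g_j(N_j)$. In that case $d(M\cup N_j)\le D$, so $M\cup N_j\in\cA$, and maximality gives $M\subseteq N_j$.

Suppose that $M\not\subseteq N_{j-1}$. Some edge of $\delta(N_{j-1})$ has its tail in $M$, and step $j$ chooses it with probability $1/h$. It suffices to show that $\varepsilon_j\le\varepsilon_{j-1}-1$ when this happens. With $Y=M\cap N_j$,
\[
\varepsilon_j=g_{j-1}(M)-g_{j-1}(Y)-(\beta_j-\beta_{j-1})(M\setminus Y).
\]
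If $Y=M\cap N_{j-1}$, then $M\setminus Y$ has received a new token. Otherwise $Y\cup N_{j-1}$ is a proper superset of $N_{j-1}$ in $\cA$, and
\[
g_{j-1}(Y)-g_{j-1}(M\cap N_{j-1})\ge g_{j-1}(Y\cup N_{j-1})-g_{j-1}(N_{j-1})\ge1 .
\]
Both cases give the required decrease.
\end{proof}

The following is a version of the single-source bound of~\cite{BCDW24}.

\begin{lemma}\label{lem:supply}
Fix vertices $\sigma,y$ and a number $\rho$. At most $2^k(\rho+1)$ edges $e=(x,y)$ enter a set $X\not\ni\sigma$ with these properties: $d(X)\le\rho$, there are $d(X)-k$ edge-disjoint paths from $\sigma$ to $X$, and $\sigma$ reaches $x$ outside $X$.
\end{lemma}

\begin{proof}
Consider such an edge, and stop each path at its first vertex in $X$. We may assume that one path ends with $e$. Indeed, let $Q$ be a path from $\sigma$ to $x$ outside $X$. Take the last vertex of $Q$ that lies on one of the paths, and reroute that path from there along $Q$ and $e$. If there are no paths, use $Q$ followed by $e$.

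Let $F$ consist of the at most $k$ unused edges of $\delta(X)$. Let $Y\ni y$ be the sink side of a minimum $\sigma$--$y$ cut in $G-F$. The paths give $d_F(X\cup Y)\ge d_F(X)$, so $d_F(X\cap Y)\le d_F(Y)$. Let $\phi\le\rho$ be the maximum $\sigma$--$y$ flow in $G$, and let $R_e$ be the set of vertices that $\sigma$ reaches outside $X\cap Y$. Then $x\in R_e$, $y\notin R_e$, and at most $\phi+k$ edges leave $R_e$.

Let $N$ be the source side of a fixed minimum $\sigma$--$y$ cut of $G$. In $G^R$, every $R_e$ is attached to $N$. Apply Lemma~\ref{lem:grow} in $G^R$, with $h=1$ and the family of sets avoiding $y$. We obtain a set that contains every $R_e$, avoids $y$, and is left by at most $2^k(\phi+1)$ edges of $G$. Every edge being counted leaves this set.
\end{proof}

Our last tool is the exchange argument behind the hierarchies of~\cite{LPS25,HSW25}. For $P\subseteq V$, a partition $(A,B)$ of $V$ is \emph{balanced} if each part contains at most $3|P|/4$ vertices of $P$. An edge \emph{crosses} the partition if it has one end in each part. A set $X$ is \emph{small} if $|X\cap P|\le|P|/2$.

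\begin{lemma}\label{lem:sep}
Let the edges have nonnegative weights, and let $|P|\ge2$. There are a balanced partition $(A,B)$ and an edge set $T$, containing all edges from $B$ to $A$, with the following property. For every small $X$, the weight of the edges of $T$ with an end in $X$ is at most the weight entering $X$, and at most the weight leaving $X$.
\end{lemma}

\begin{proof}
Choose $T$ of minimum weight such that every SCC of $G-T$ is small. Given a small $X$, replace the edges of $T$ with an end in $X$ by all edges entering $X$, or by all edges leaving $X$. Each new SCC lies in $X$ or in an SCC of $G-T$, so it is small. Minimality gives the weight bounds. Let $A$ be the shortest prefix of a topological order of the SCCs of $G-T$ that contains at least $|P|/4$ vertices of $P$, and let $B=V\setminus A$.
\end{proof}

These properties also hold in $G^R$, with $A$ and $B$ exchanged. We use balanced partitions recursively, replacing $P$ by $P\cap A$ and $P\cap B$ until only singletons remain. This recursion has fewer than $3\log n$ levels, and the sets on one level are disjoint. Every edge with both ends in the initial set crosses the partition made at the last set that contains both its ends.

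\section{Strong-Connectivity Preservers}\label{sec:scc}

A \emph{guard} of an edge $e=(x,y)$ is a set $S$ such that $e\in\delta(S)$, $d(S)\le c$, and some cycle through $e$ contains no other edge of $\delta(S)$. Such a cycle consists of $e$, a path inside $S$, one edge leaving $S$, and a path outside $S$ to $x$. In $G^R$, the set $V\setminus S$ is a guard of the reversed edge.

\begin{lemma}\label{lem:onecut}
Let $T$ and $(A,B)$ come from Lemma~\ref{lem:sep} with unit weights. Fix a vertex $a$, and a vertex $b_x$ for each $x\in P$. Then $O(c\,4^k|P|)$ crossing edges $(x,y)$ with $x,y\in P$ have a small guard $S$ such that:
\begin{enumerate}
\item $a\notin S$, and there are $\lambda$ edge-disjoint paths from $a$ to $S$;
\item $b_x\in S\cup\{x\}$, and, unless $a=x$, there are $\lambda$ edge-disjoint paths from $a$ to $b_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $c$ edges of $T$ have an end in $S$. Since $y\in S$, at most $c|P|$ of the edges being counted lie in $T$. All others have $x\in A$ and $y\in B$. For each of them, let $X$ be the set of vertices that reach $x$ outside $S$.

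\emph{Case 1: $X$ contains $a$ or the head of an edge of $T$.} Add a vertex $\sigma$, with $\lambda$ parallel edges to $a$ and one edge to the head of each edge of $T$. At most $2c$ edges now enter $S$. The new edges into $S$ and the $\lambda$ paths through $a$ account for all but at most $k$ of them. Also $\sigma$ reaches $x$ outside $S$. By Lemma~\ref{lem:supply}, each $y$ is the head of $O(c2^k)$ such edges.

\emph{Case 2: otherwise.} Then $X\subseteq A$, because every edge from $B$ to $A$ lies in $T$. We have $\delta(S\cup X)\subseteq\delta(S)$. Let $M$ be $S\cup X$ trimmed to $\{x,b_x\}$. Thus $\delta(M)\subseteq\delta(S)$, $a\notin M$, and $M\cap B\subseteq S$. Moreover, $M$ contains the cycle of the guard, and it contains the heads of at most $c$ edges of $T$.

Fix $x$ and put $C=2^k(c+1)$. We claim that all sets $M$ arising from edges with tail $x$ lie in one set $N_x$ that contains the heads of at most $3C$ edges of $T$. If $|T|\le3C$, take $N_x=V$. Otherwise let $\cA$ be the family of sets containing the heads of at most $C$ edges of $T$. This family is $C$-closed. To see this, let $U$ be a union of two members with $d(U)\le C$. More than $C$ edges of $T$ have their heads in $V\setminus U$. By Lemma~\ref{lem:sep}, the set $V\setminus U$ is not small, so $U$ is small and $U\in\cA$. Our sets $M$ belong to $\cA$. They are attached to one another, because they contain $x$ and $b_x$, and $d(Y)\ge\lambda$ whenever $b_x\in Y\not\ni a$. Lemma~\ref{lem:grow} with $h=1$ proves the claim.

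Form a graph $G_x$ from $G[B]$, the vertex $x$, its edges into $B$, and a new vertex $\sigma$. For each edge from $B$ to $A\cap N_x$, add an edge from its tail to $\sigma$. If $b_x\in B$, also add $\lambda$ parallel edges from $b_x$ to $\sigma$.

Consider an edge $(x,y)$ of Case 2. Let $R$ be the set of vertices that $x$ reaches in $G_x$ outside $S\cup\{\sigma\}$. If $b_x\in B$, then $b_x\in S$, so $b_x\notin R$. Hence the edges leaving $R$ are at most $3C$ edges into $\sigma$, together with some edges of $\delta(S)$.

Start each of the $\lambda$ paths from $a$ to $b_x$ at its last edge entering $M$. In this way all but at most $k$ edges of $\delta(S)$ begin edge-disjoint paths that continue inside $M$ to $b_x$. If such an edge leaves $R$ in $G_x$, follow its path until it leaves $B$ or ends at $b_x$. In either event it continues to $\sigma$ in $G_x$, and its internal vertices lie in $S$. So all but at most $k$ edges leaving $R$ begin edge-disjoint paths to $\sigma$. Following the cycle of the guard in the same way shows that $y$ reaches $\sigma$ outside $R$. By Lemma~\ref{lem:supply} in the reverse of $G_x$, at most $2^k(c+3C+1)=O(c4^k)$ edges of Case 2 have tail $x$.
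\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Put $\lambda=\ell$ and $k=f+1-\ell$, so that $c=f+1$. Replace $G$ by a minimal $f$-FT-SCC preserver. It is still $\ell$-edge-connected. By minimality, each edge $e=(x,y)$ has a set $F$ of at most $f$ edges such that $e$ lies on a cycle of $G-F$, while $x$ does not reach $y$ in $G-F-e$. The vertices that reach $y$ in $G-F-e$ form a guard of $e$.

Fix $P$ and apply Lemma~\ref{lem:sep} with unit weights. Consider the crossing edges with both ends in $P$ whose guards are small. By averaging, some $a\in P$ lies outside the guards of at least half of them. Lemma~\ref{lem:onecut}, with $b_x=x$, shows that there are $O(c4^k|P|)$ such edges. The other crossing edges with both ends in $P$ have small guards in $G^R$ and obey the same bound. Summing over the recursion from $P=V$ gives $O(c4^kn\log n)$ edges.
\end{proof}

The same lemma gives the following statement for arbitrary digraphs. A set \emph{separates} two vertices if it contains exactly one of them.

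\begin{lemma}\label{lem:pivot}
Let $a,b$ be $\lambda$-edge-connected, and let $P\subseteq V$. Then $\Os(\lambda|P|)$ edges with both ends in $P$ have a guard that separates $a$ and $b$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sep} with unit weights. Up to reversing $G$ and exchanging $a$ with $b$, the guard is small, contains $b$, and avoids $a$. Lemma~\ref{lem:onecut} with $b_x=b$ bounds the crossing edges in each of these four cases. Now sum over the recursion from $P$.
\end{proof}

\section{Preservers for Higher Connectivity}\label{sec:main}

Let $G$ be a minimal $(k,\lambda)$-preserver of the input graph. A preserver of $G$ is also a preserver of the input, so no edge of $G$ can be removed. By Menger's theorem, each edge $e=(x,y)$ therefore has a \emph{witness} $(F,u,w,S)$, meaning that $|F|\le k$, the vertices $u,w$ are $\lambda$-edge-connected in $G-F$, and
\[
u\notin S,\qquad w\in S,\qquad d_F(S)=\lambda,\qquad e\in\delta(S)\setminus F .
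\]
Then $(F,w,u,V\setminus S)$ is a witness in $G^R$. Every witness has three further properties.
\begin{enumerate}
\item[(W1)] Every set $Y$ separating $u$ and $w$ has $d_F(Y)\ge\lambda$.
\item[(W2)] Any $\lambda$ edge-disjoint paths from $u$ to $w$ in $G-F$ use all of $\delta(S)\setminus F$. Each enters $S$ once and stays there.
\item[(W3)] $S$ is a guard of $e$.
\end{enumerate}
For (W3), one of the $\lambda$ paths from $w$ to $u$ in $G-F$ avoids $\delta(S)\setminus\{e\}$. Together with the path through $e$ in (W2), it forms a closed walk that contains the required cycle.

By (W2), trimming $S$ to $\{w\}$ gives another witness. We call a witness \emph{trimmed} if every vertex of $S$ reaches $w$ inside $S$.

\subsection{Localizing the cuts}

We first count edges whose supply from $u$ must pass through a fixed edge set.

\begin{lemma}\label{lem:list}
Fix a vertex $y$, a set $E_0$ of edges with head $y$, a set $L\subseteq E$, and a number $\rho$. At most $2^k(\rho+c+1)$ edges $e\in E_0$ have a witness such that:
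\begin{enumerate}
\item every path from $u$ to $y$ whose last edge is in $E_0$ contains an edge of $L$;
\item at most $\rho$ edges of $L$ have their heads in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the edges with head $y$ that are not in $E_0$. Move the tail of every remaining edge of $L$ to a new vertex $\sigma$. This graph does not depend on $e$. In it, let $X$ be $S$ trimmed to $\{y\}$. Every edge entering $X$ comes from $L$ or from $\delta(S)$, so there are at most $\rho+c$ of them.

Let $e'\notin L\cup F$ enter $X$. Take the path of (W2) up to and including $e'$. It extends inside $X$, without edges of $L$, to a path as in condition 1. So it contains an edge of $L$. Its part from the last such edge onward is a path from $\sigma$ that stays outside $S$ until it uses $e'$. These paths are edge-disjoint, and they avoid the edges from $\sigma$ into $X$. Hence all but at most $k$ edges entering $X$, including $e$, end edge-disjoint paths from $\sigma$ that are otherwise outside $X$. Apply Lemma~\ref{lem:supply}.
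\end{proof}

A \emph{labeling} assigns a vertex set $N(v)$ to some of the vertices $v$. An edge $(x,y)$ with witness $(F,u,w,S)$ is \emph{localized} if $N(x)=N(y)\supseteq S$.

\begin{lemma}[Localization]\label{lem:local}
Let $\tau$ be a nonnegative weight function on vertices, and let $t>0$. Let $\cE$ be a set of edges with both ends in $P$, each with a trimmed witness satisfying $\tau(S)\le t$. There is a labeling whose labels satisfy $d(N)=\Os(\lambda)$ and $\tau(N)=\Os(\lambda t)$, such that
\[
|\cE|=\Os\big(\lambda|P|+\text{the number of localized edges of }\cE\big).
\]
\end{lemma}

\begin{proof}
Put $h=\lceil2+(\log n)/k\rceil$, $r=\lceil2(\log n)/k\rceil$ and $C=8^k(c+h)$. Thus $r\le2h$ and $C=\Os(\lambda)$.

\paragraph*{Step 1: choosing sources.}
Call a set $N$ \emph{rooted} if $d(N)\le C$ and all its vertices reach one common vertex inside $N$. A rooted set is determined by that vertex and $\delta(N)$, so there are at most $n^{3C}$ of them. Put each vertex $v$ in $\Pi$ independently with probability $1-\exp(-\tau(v)/t)$. A set $Y$ avoids $\Pi$ with probability $\exp(-\tau(Y)/t)$. With probability at least $1-n^{-C}$,
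\begin{equation}\label{eq:light}
\tau(N)\le4Ct\ln n\qquad\text{for every rooted $N$ avoiding $\Pi$.}
\end{equation}
Each $S$ avoids $\Pi$ with probability at least $\exp(-1)$. Fix $\Pi$ satisfying \eqref{eq:light} for which at least a quarter of the edges of $\cE$ have $S\cap\Pi=\emptyset$. Keep only these edges. Let $\cA$ be the family of sets avoiding $\Pi$.

\paragraph*{Step 2: enlarging each cut.}
For each edge $e=(x,y)$, consider the minimizers of $d_F$ among the supersets of $S$ in $\cA$. Each of them has $d\le c$. Suppose that $e$ enters a minimizer $M$. By Menger's theorem, there are edge-disjoint paths from $\Pi$ that first enter $M$ through all the edges of $\delta(M)\setminus F$. Lemma~\ref{lem:supply}, with $\Pi$ contracted to $\sigma$, shows that at most $2^k(c+1)|P|$ edges are of this kind. Discard them, and let $m_1\le n^2$ be the number of remaining edges.

For a remaining edge, take a minimizer and trim it to $\{w\}$. The result $M$ still contains $S$, so it is a minimizer and $x\in M$. Since $S$ is not a minimizer, $d_F(M)<\lambda$. By (W1), $u\in M$. One of the $\lambda$ paths from $w$ to $u$ in $G-F$ stays inside $M$, so every vertex of $M$ reaches $u$ inside $M$.

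We claim that $M$ is attached to every set containing $u$. Let $u\in Y\subseteq M$. If $w\notin Y$, then $d_F(Y)\ge\lambda>d_F(M)$. If $w\in Y$, then $Y\cap S$ separates $u$ and $w$, and
\[
d_F(Y)\ge d_F(Y\cup S)+d_F(Y\cap S)-d_F(S)\ge d_F(Y\cup S)\ge d_F(M).
\]
In both cases $d(Y)\ge d(M)-k$, which proves the claim.

\paragraph*{Step 3: a weighted family.}
We build a weighted multiset of members of $\cA$, in generations $0,\dots,r$. Generation $0$ consists of the $m_1$ sets $M$, each of weight $1$. To obtain the next generation, apply Lemma~\ref{lem:grow} to each member $N$ of the current one. Each outcome $N'$ receives the weight of $N$, multiplied by $2^{-k}$ and by the probability of that outcome.

Every member has $d\le(1+1/h)^{kr}(c+h)\le C$. So every member is rooted and satisfies \eqref{eq:light}. The total weight is at most $2m_1$, and the last generation has weight $m_12^{-kr}\le1$.

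Let $\pi(Y)$ be the total weight of the members containing $Y$, and write $\pi(v)$ for $\pi(\{v\})$. Consider a remaining edge. If a member before the last generation contains $u$, then its outcomes containing $M$ receive at least a $(2h)^{-k}$ fraction of its weight, by Step 2. Since $\pi(M)\ge1$,
\begin{equation}\label{eq:closure}
1\le\pi(u)\le1+(2h)^k\pi(M)\le2(2h)^k\pi(M).
\end{equation}

\paragraph*{Step 4: ends that lie in too many sets.}
Call a remaining edge \emph{steep} if $\max\{\pi(x),\pi(y)\}\ge2\pi(u)$. Choose $\xi\in[0,1)$ uniformly, and put $D_j=\{v:\pi(v)\ge2^{j+\xi}\}$ for integers $j\ge0$. Only $O(\log n)$ of these sets are nonempty. Let $q(S)$ count the pairs consisting of an index $j$ and an edge of $\delta(D_j)$ with both ends in $S$.

Consider an edge $(z,z')$ of $G$ with $0<\pi(z)<\pi(z')$. No other edge contributes to any $q(S)$. The expected number of sets $D_j$ that it enters is at most
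\[
\log\frac{\pi(z')}{\pi(z)}\le\frac{2(\pi(z')-\pi(z))}{\pi(z)} .
\]
It has both ends in at most $\pi(z)$ of the $m_1$ sets $S$, because $S\subseteq M$. Moreover, $\pi(z')-\pi(z)$ is at most the total weight of the members that it enters. Summing over the edges of $G$, the expected sum of the $m_1$ values $q(S)$ is at most $2\cdot C\cdot2m_1$. Fix $\xi$ for which the sum is at most $4Cm_1$. At most $m_1/4$ remaining edges then have $q(S)>16C$.

A steep edge has an index $j$ such that $D_j$ contains $x$ or $y$, but not $u$. For fixed $y$ and $j$, let $E_0$ consist of the edges with head $y$ and an end in $D_j$. Apply Lemma~\ref{lem:list} with $L=\delta(D_j)$ and $\rho=16C+c$. Summing over $y$ and $j$, only $\Os(\lambda|P|)$ steep edges have $q(S)\le16C$. Thus at least $3m_1/4-\Os(\lambda|P|)$ remaining edges are not steep.

\paragraph*{Step 5: the labels.}
We use min-wise sampling~\cite{Bro97}. Order the members by drawing them without replacement, with probabilities proportional to their weights. Label each vertex by the first member containing it, if there is one. An edge is localized if the first member containing $x$ or $y$ contains all of $M$. For an edge that is not steep, \eqref{eq:closure} shows that this has probability at least
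\[
\frac{\pi(M)}{\pi(x)+\pi(y)}\ge\frac{1}{8(2h)^k}.
\]
Some order localizes at least this fraction of the edges that are not steep. Since $(2h)^k=\Os(1)$, the lemma follows.
\end{proof}

\subsection{Finding a good partition}

The next proof uses iterative reweighting, a method familiar from~\cite{Cla95}.

\begin{lemma}\label{lem:partition}
Let $|P|\ge2$, and let $\cE$ be the set of edges with both ends in $P$. Some balanced partition is crossed by at most $\Os(\lambda^2|P|)+|\cE|/(10\log n)$ edges of $\cE$.
\end{lemma}

\begin{proof}
For any witness, $S$ or $V\setminus S$ is small. So each edge of $\cE$ has a trimmed witness with small $S$, either in $G$ or in $G^R$. Fix one for each edge. The procedure below is invariant under reversing $G$, which exchanges $A$ with $B$ and $u$ with $w$. It is run on all of $\cE$, but in the counting we treat only witnesses in $G$. Those in $G^R$ obey the same bounds.

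\paragraph*{The procedure.}
Each $e\in\cE$ has a number $\omega_e$, initially $n^{-2}$, and is initially \emph{active}. We call $\{u,w\}$ the \emph{pair} of $e$. Each round has three steps.
\begin{enumerate}
\item Give every edge of $G$ weight $1$. For each $e\in\cE$, add virtual edges $(u,w)$ and $(w,u)$, each of weight $\lambda\omega_e$. Obtain $T$ and $(A,B)$ from Lemma~\ref{lem:sep} in this graph.
\item Let $\cB$ be the set of active edges with $u\in A$ and $w\in B$. If $|\cB|\le|\cE|/(10\log n)$, stop and return $(A,B)$.
\item For each active edge, sum $\omega_{e'}$ over those $e'\in\cB$ whose pairs its set $S$ separates. If the sum is at least $1$, \emph{retire} the edge, so that it is no longer active. Then double $\omega_{e'}$ for every $e'\in\cB$.
\end{enumerate}
The virtual edges serve only to choose $T$ and $(A,B)$. All other lemmas are applied to $G$.

The set $S$ of an edge separates its own pair. An edge of $\cB$ with $\omega_e\ge1$ is therefore retired, and each edge belongs to $\cB$ in $O(\log n)$ rounds. By the stopping rule, there are $O(\log^2n)$ rounds.

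For an active edge, consider the sum of $\omega_{e'}$ over all $e'\in\cE$ whose pairs $S$ separates. It starts at no more than $1$ and grows by less than $1$ per round. So the weight entering $S$ is at most $c+O(\lambda\log^2n)$. By Lemma~\ref{lem:sep}, in every round and for every active edge,
\begin{equation}\label{eq:touch}
\text{the edges of $T$ with an end in $S$ have total weight }\Os(\lambda).
\end{equation}

\paragraph*{Retired edges.}
Fix a round. Let $\tau(v)$ be the sum of $\omega_{e'}$ over those $e'\in\cB$ whose pairs contain $v$. Each $e'\in\cB$ has a virtual edge from $B$ to $A$, which lies in $T$ and has weight $\lambda\omega_{e'}$. Hence \eqref{eq:touch} gives $\tau(S)=\Os(1)$. Apply Lemma~\ref{lem:local} to the edges retired in this round. The labels satisfy $\tau(N)=\Os(\lambda)$.

Let $N$ be the label of some localized edge, and let $P_N$ consist of the vertices of $P$ with this label. Among the $e'\in\cB$ whose pairs meet $N$, choose one with probability proportional to $\omega_{e'}$. A localized edge with label $N$ has $S\subseteq N$. By the rule for retiring, $S$ separates the chosen pair with probability at least $1/\tau(N)$. On the other hand, every pair is $\lambda$-edge-connected. By (W3) and Lemma~\ref{lem:pivot}, each pair is separated by the sets $S$ of only $\Os(\lambda|P_N|)$ edges with both ends in $P_N$. So $\Os(\lambda^2|P_N|)$ localized edges have label $N$.

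The sets $P_N$ are disjoint. By Lemma~\ref{lem:local}, $\Os(\lambda^2|P|)$ edges are retired in this round. The same bound holds for all rounds together.

\paragraph*{Active edges in the last round.}
It remains to count the active crossing edges outside $\cB$. Let $T_0=T\cap E$. Since $y\in S$, \eqref{eq:touch} shows that $\Os(\lambda|P|)$ active edges lie in $T_0$. The other crossing edges have $x\in A$ and $y\in B$. As they are outside $\cB$, they have $u\in B$ or $w\in A$.

Suppose that $u\in B$. Fix $y$, and let $E_0$ consist of the edges from $A$ to $y$. Every path from $u$ that ends with an edge of $E_0$ contains an edge of $T_0$. By \eqref{eq:touch} and Lemma~\ref{lem:list} with $L=T_0$, each $y$ is the head of $\Os(\lambda)$ such edges.

Now consider the edges with $w\in A$. Let $\tau(v)$ be the number of edges of $T_0$ with head $v$. By \eqref{eq:touch}, $\tau(S)=\Os(\lambda)$. Apply Lemma~\ref{lem:local}. Fix a vertex $x$ with label $N$, and let $L$ consist of $\delta(N)$ and the edges of $T_0$ with head in $N$. Then $|L|=\Os(\lambda^2)$. A localized edge with tail $x$ has $w\in N$. Every path from $x$ to $w$ whose first edge enters $B$ contains an edge of $T_0$. Either the head of that edge lies in $N$, or the path enters $N$ later. So the path meets $L$. By Lemma~\ref{lem:list} in $G^R$, each $x$ is the tail of $\Os(\lambda^2)$ localized edges. Lemma~\ref{lem:local} then bounds the number of edges in this case by $\Os(\lambda^2|P|)$.

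Adding the retired edges and the edges of $\cB$ completes the count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:partition} recursively, starting from $P=V$. There are fewer than $3\log n$ levels, and the sets $P$ on each level are disjoint. Therefore
\[
|E|\le3\log n\cdot\Big(\Os(\lambda^2n)+\frac{|E|}{10\log n}\Big),
\]
which gives $|E|=\Os(\lambda^2n)$.

To compute a minimal preserver, delete edges one at a time as long as the graph remains a preserver. Each test needs a maximum flow computation for every ordered vertex pair and every set of at most $k$ failures. The total time is $n^{O(k)}$.
\end{proof}

\section{Conclusion}

For a fixed number of edge failures, higher strong connectivity can be preserved at a cost polynomial in $\lambda$. We leave open whether $\lambda2^kn\log^{O(1)}n$ edges always suffice. Both losses that separate Theorem~\ref{thm:main} from a bound of the form $\lambda2^{O(k)}n\log^{O(1)}n$ occur in Lemma~\ref{lem:local}. The second factor $\lambda$ comes from the union bound in Step 1. The factor $(2+(\log n)/k)^{O(k)}$ comes from the slow growth required in Step 3. We also leave open a construction whose running time is polynomial for all $k$.

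\appendix
\section{Lower Bounds}\label{app:lower}

Both examples adapt the tree constructions of~\cite{BCR18,BCDW24}, with return edges as in~\cite{CC20}.

\paragraph*{Higher connectivity.}
Let $k\ge0$ and $n\ge\lambda2^{k+2}$. Take a vertex $s$ with edges to the roots of $\lambda$ complete binary out-trees of height $k$. Take a set $Z$ of $\lambda$ further vertices, and let $Y$ consist of the remaining $\Omega(n)$ vertices. Add all edges from the leaves to $Y$, from $Y$ to $Z$, and from $Z$ to $s$.

Fix a leaf $x$ and a vertex $y\in Y$. In the tree containing $x$, fail the $k$ edges that branch off the path to $x$. The vertices $s$ and $y$ remain $\lambda$-edge-connected. If $(x,y)$ is removed as well, then the other $\lambda-1$ edges leaving $s$ separate $s$ from $y$. So every $(k,\lambda)$-preserver contains all $\Omega(\lambda2^kn)$ edges from the leaves to $Y$. Using a smaller height when necessary gives $\Omega(\min\{\lambda2^k,n\}\cdot n)$ for all $\lambda\le n/4$.

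\paragraph*{Well-connected digraphs.}
Let $f\ge\ell$ and $n\ge4\ell+2^{f-\ell+2}$. Take a complete binary out-tree of height $f-\ell$ with root $s$, and two sets $K,Z$ of $\ell$ further vertices each. Let $Y$ consist of the remaining $\Omega(n)$ vertices. Omitting loops and duplicates, add all edges from the leaves to $Y$, from $s$ to $K$, from $K$ to $V$, from $V$ to $Z$, and from $Z$ to $s$. Every other vertex has $\ell$ edge-disjoint paths from $s$ through $K$, and $\ell$ such paths to $s$ through $Z$. The graph is therefore $\ell$-edge-connected.

Fix a leaf $x$ and a vertex $y\in Y$. Fail the $\ell$ edges from $s$ to $K$ and the $f-\ell$ tree edges that branch off the path to $x$. Then $s$ and $y$ are still strongly connected, and every path from $s$ to $y$ uses $(x,y)$. So every $f$-FT-SCC preserver has $\Omega(2^{f-\ell}n)$ edges.

\end{document}
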